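\documentclass{article}
\usepackage[top=3cm,bottom=2.5cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{On optimal removal bounds for symmetric sets in product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the removal lemma for symmetric subsets of a product space
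has polynomial bounds, and we find the optimal exponent whenever it does.

For progressions of length $p$ in $\F_p^n$, Hązła proved a bound $\mu^{C(p)}$
for $n$ large in terms of $\mu$. We show that the correct order in that range
is $\mu^p$. A polynomial bound also holds for all $n$ simultaneously, and its
optimal exponent is $(2/e+o(1))p^2$.

More generally, we prove the symmetric removal lemma in every correlated space,
and show that it is polynomial if and only if a certain family of subspaces is
acyclic. This solves two problems left open by Hązła. In particular, the bound
for progressions of length $q$ in $\Z_q^n$ is polynomial exactly when $q$ is a
prime power, and it is never polynomial for differences restricted to
$\{0,1\}^n$.
\end{abstract}

\section{Introduction}

A removal lemma says that sets containing few copies of a pattern can be made
free of that pattern by deleting few elements. For progressions of length three
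in $\F_p^n$, the polynomial method \cite{CLP17,EG17} leads to a polynomial
relation between the two quantities \cite{FL17}.

Hązła \cite{Haz20} studied longer progressions in \emph{symmetric} sets, that
is, sets invariant under permutations of the coordinates. He proved two removal
lemmas. The first concerns progressions of length $p$ in $\F_p^n$. It has a
polynomial bound with an unspecified exponent, and it requires the dimension to
be large in terms of the density. The second concerns \emph{restricted}
progressions, which have length $q$ in $\Z_q^n$ and difference in $\{0,1\}^n$.
Its bound comes from hypergraph removal. He left open whether these results
extend to all patterns, and which patterns admit a polynomial bound. We answer
both questions, drop the assumption on the dimension, and find the best
exponents.

We use the framework of \cite{HHM18,Haz20}. A \emph{correlated space} is a
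distribution $\cP$ on $\Omega^\ell$ with uniform marginals, where $\Omega$ is
finite and $|\Omega|,\ell\ge2$. We write $\Sigma$ for its support. A
\emph{configuration} is an element $x\in\Sigma^n$, which we also view as a tuple
of $\ell$ \emph{steps} $x^{(1)},\ldots,x^{(\ell)}\in\Omega^n$. Let $X$ be a
random configuration with law $\cP^n$. For a tuple
$S=(S^{(1)},\ldots,S^{(\ell)})$ of symmetric subsets of $\Omega^n$, put
\[
\tau(S):=\Pr\left[X^{(1)}\in S^{(1)}\land\cdots\land X^{(\ell)}\in S^{(\ell)}\right].
\]
For $0<\mu<1$, call $S$ \emph{$\mu$-far} if $\tau$ cannot be made zero by
deleting from the sets $S^{(j)}$ symmetric sets whose densities sum to at most
$\mu$. The best bounds in the symmetric removal lemma are then
\[
\delta_n(\mu):=\min\{\tau(S): S\text{ is $\mu$-far}\},\qquad
\delta(\mu):=\inf_{n\ge1}\delta_n(\mu).
\]
Progressions of length $p$ correspond to the law of $(x+jd)_{j\in\F_p}$ for
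independent uniform $x,d\in\F_p$. In this case we also let $\delta'_n(\mu)$ be
the least proportion of all $p^{2n}$ progressions contained in a single symmetric
set of density at least $\mu$, and $\delta'(\mu):=\inf_n\delta'_n(\mu)$.

\begin{theorem}\label{thm:ap}
Let $p\ge3$ be prime, and consider progressions of length $p$ in $\F_p^n$.
\begin{enumerate}
\item There is $C=C(p)$ such that $\delta_n(\mu)$ and $\delta'_n(\mu)$ are at
least $\mu^p/C$ whenever $n\ge C\log^3(2/\mu)$. Both are at most $C\mu^p$ when
$n$ is large in terms of $p$ and $\mu$.
\item There are constants $p<\kappa'_p\le\kappa_p<\infty$ such that
$\delta(\mu)=\mu^{\kappa_p+o(1)}$ and $\delta'(\mu)=\mu^{\kappa'_p+o(1)}$ as
$\mu\to0$.
\item As $p\to\infty$, we have $\kappa_p=(2/e+o(1))p^2$ and
$\kappa'_p=(c_*+o(1))p^2$, where
\[
c_*:=\max_{a\ge1}\frac{2(a\log a-a+1)}{a^2}\approx0.324 .
\]
\end{enumerate}
\end{theorem}

Thus Theorem~1 of \cite{Haz20} holds in every dimension, but the small
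dimensions raise the optimal exponent from $p$ to order $p^2$.

In a general correlated space, the existence of a polynomial bound is decided by
linear algebra. Let
\[
V_j:=\Big\{\sigma\mapsto f(\sigma_j)\ :\ f\colon\Omega\to\R,\ \sum_{b\in\Omega}f(b)=0\Big\}
\subseteq\R^\Sigma .
\]

\begin{definition}\label{def:acyclic}
A family of subspaces $U_1,\ldots,U_\ell$ is \emph{acyclic} if it can be ordered
so that for every $j\ge2$ there is $i(j)<j$ with
\[
U_j\cap(U_1+\cdots+U_{j-1})\subseteq U_{i(j)} .
\]
A correlated space is acyclic if $V_1,\ldots,V_\ell$ is. This depends only on
its support.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cP$ be a correlated space. There are $c,C>0$ such that the following hold.
\begin{enumerate}
\item We have $\delta(\mu)>0$ for every $0<\mu<1$.
\item If $\cP$ is acyclic, then $\delta(\mu)\ge(\mu/2)^C$ for every $0<\mu<1$.
\item If $\cP$ is not acyclic, then $\delta_n(\mu)\le\mu^{c\log(1/\mu)}$ whenever
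$\mu<c$ and $n$ is large in terms of $\mu$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:zq}
Let $q\ge3$. The symmetric removal lemma for progressions of length $q$ in
$\Z_q^n$ has a polynomial bound if and only if $q$ is a prime power. The one for
restricted progressions does not have a polynomial bound for any $q$.
\end{corollary}

\subsection{Proof idea}

As in \cite{Haz20}, we replace each step by its vector of letter counts. Near
their means, these $\ell$ vectors are subject only to linear equations and to
congruences of bounded modulus. The congruences cost a constant factor. The
equations are the linear relations among the spaces $V_j$.

In an acyclic space, the equations only say that neighbours in a tree agree on a
shared projection. We can then glue the steps independently along the tree, and
an entropy calculation counts the resulting solutions with the right exponent.
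When $n$ is small compared with $\log^3(1/\mu)$, a single solution already has
enough probability, which we estimate by large deviations. These two regimes
give two different exponents.

In any other space, we find a relation among at least three steps whose terms
span a space meeting every $V_j$ in at most a line. We place a Behrend set on
this relation. The surviving configurations then satisfy an additional
congruence. This makes them rare, but since no single step can detect the
congruence, they remain hard to remove.

\subsection{Correlated spaces}

We now describe the two exponents. Equip $\R^\Sigma$ with the inner product
$\langle f,g\rangle=\E_\cP[fg]$. Let $V:=V_1+\cdots+V_\ell$, and write $y_j$ for
the orthogonal projection of $y\in V$ to $V_j$. Let $J\subseteq[\ell]$ contain
one index for each distinct space among the $V_j$. Define
\[
\Gamma(y):=\|y\|^2+\sum_{j\in J}\big(1-\|y_j\|^2\big),\qquad
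\gamma:=\max\big\{\Gamma(y): y\in V,\ \|y_j\|\le1\text{ for all }j\big\}.
\]
Next, let $\pi=(\pi_1,\ldots,\pi_\ell)$ be the marginals of some distribution on
$\Sigma$. Write $D(\pi_j)$ for the Kullback--Leibler divergence of $\pi_j$ from
the uniform distribution, and put
\[
I(\pi):=\min\{D(Q\|\cP): Q\text{ has marginals }\pi\},\qquad
\kappa:=\sup_\pi\frac{I(\pi)}{\max_jD(\pi_j)} .
\]
The supremum is over those $\pi$ for which the denominator is positive.

\begin{theorem}\label{thm:exp}
Let $\cP$ be acyclic and $L:=\log(2/\mu)$. There is $C=C(\cP)$ such that the
following hold.
\begin{enumerate}
\item We have $\delta_n(\mu)\ge\mu^\gamma(2+L)^{-C}$ for $n\ge CL^3$, and
$\delta_n(\mu)\le\mu^\gamma e^{C\sqrt L}$ for $n$ large in terms of $\mu$.
\item If the steps are pairwise independent, these bounds can be replaced by
$\mu^\ell/C$ and $C\mu^\ell$.
\item The number $\kappa$ is finite, and
$\delta(\mu)=\mu^{\max(\gamma,\kappa)+o(1)}$ as $\mu\to0$.
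\end{enumerate}
\end{theorem}

Requiring the deleted sets to be symmetric changes $\mu$ by a factor of at most
$\ell$. Indeed, suppose that deleting arbitrary sets $T^{(j)}$ destroys all
configurations in a symmetric tuple. Applying a random permutation to a
configuration shows that it also suffices to delete the orbits in which
$T^{(j)}$ has relative density at least $1/\ell$.

Our upper bounds therefore apply to Question~5 of \cite{Haz20}, which asks for a
removal lemma for arbitrary sets in every correlated space. The possibility of
a polynomial bound in every space was raised there, and
Corollary~\ref{cor:zq} excludes it. We do not settle the qualitative form of
that question. For spaces that are not acyclic, we also leave a large gap between
Theorem~\ref{thm:main}.3 and our lower bound \eqref{eq:general}, which relies on
hypergraph removal.

\subsection{Related works}

The closest work is \cite{Haz20}, from which we take the passage to letter
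counts. For arbitrary sets, counting results were obtained in \cite{HHM18} for
two steps and for spaces of bounded correlation, and Friedgut and Regev
\cite{FR18} proved a two-step removal lemma. Recently Bhangale, Khot, Liu and
Minzer \cite{BKLM26} proved a counting lemma for three-term progressions with
differences in $\{0,1,2\}^n$. Costa \cite{Cos26} proved the same-set hitting
conjecture of \cite{Haz20} for three steps; see that paper for related results of
Shahab and Manuja. These recent theorems need no symmetry, but they count
patterns of length three in a single set, and they do not determine an exponent.

Qualitative removal lemmas for linear systems are due to Green \cite{Gre05},
Shapira \cite{Sha10}, and Král', Serra and Vena \cite{KSV12}. Our
Lemma~\ref{lem:group} is of the kind proved by Szegedy \cite{Sze10} and Vena
\cite{Ven15}, and we include its proof for completeness. The use of Behrend's
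construction \cite{Beh46} against removal lemmas goes back to Ruzsa and Szemerédi
\cite{RS78}. It underlies the characterizations of polynomial removal for graphs
by Alon \cite{Alo02} and for hypergraphs by Gishboliner and Shapira \cite{GS22}.

For coordinate subspaces, Definition~\ref{def:acyclic} is the running
intersection property of acyclic hypergraphs \cite{BFMY83}. For general
subspaces it is the notion of a linearly joined sequence, studied by Eisenbud,
Green, Hulek and Popescu \cite{EGHP06}. Lemma~\ref{lem:circuit} was suggested by
their characterization of such sequences through finite linear sections. We need
a version over $\Q$, and we prove it directly. Gluing distributions along a tree
is a familiar way to count homomorphisms; see for example \cite{KR11}.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} collects notation and basic estimates.
Section~\ref{sec:three} shows the Behrend construction in its simplest case.
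Section~\ref{sec:main} proves parts 1 and 3 of Theorem~\ref{thm:main}.
Section~\ref{sec:exp} proves Theorem~\ref{thm:exp} and, along the way, the
remaining part 2. Section~\ref{sec:ap} treats progressions.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, the constants $c,C>0$ and all implicit constants depend
only on $\cP$. Logarithms are natural, and $L:=\log(2/\mu)\ge\log2$ throughout.
We write $\mu(T)$ for the density of $T\subseteq\Omega^n$, and we set
$s:=|\Omega|-1=\dim V_j$ and $r:=\dim V$.

A \emph{weight tuple} is a vector in $\Z_{\ge0}^\Omega$ with sum $n$. A symmetric
set $S^{(j)}$ is described by the set $R^{(j)}$ of the letter counts of its
elements, which are weight tuples. An \emph{arrangement} is a sequence
$w=(w^{(1)},\ldots,w^{(\ell)})$ of weight tuples. Define
\[
A\colon\R^\Sigma\to(\R^\Omega)^\ell,\qquad (Am)^{(j)}_b:=\sum_{\sigma:\,\sigma_j=b}m_\sigma .
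\]
The rows of $A$ span $V$ together with the constants, so $A$ has rank $r+1$. If
$M\in\Z^\Sigma$ counts the letters of $X$, then $W:=AM$ is the arrangement of
$X$. An arrangement is \emph{integral} if it lies in $A\Z^\Sigma$, and
\emph{feasible} if it lies in $A\Z_{\ge0}^\Sigma$. The group $A\Z^\Sigma$ has
finite index $N_0$ in the group of integer points of $\im A$. Hence
\begin{equation}\label{eq:index}
N_0u\in A\Z^\Sigma\quad\text{for every integer vector }u\in\im A .
\end{equation}

For an arrangement $w=Am$ with $m$ real, define $z=z(w)\in V$ by
\begin{equation}\label{eq:z}
\langle z,f\rangle=n^{-1/2}\sum_{\sigma}m_\sigma f(\sigma)\qquad\text{for all }f\in V .
\end{equation}
This does not depend on the choice of $m$. The projection $z_j$ depends only on
$v=w^{(j)}$: it is the function
$\sigma\mapsto(|\Omega|v_{\sigma_j}-n)/\sqrt n$. We denote this function by
$z_j(v)$, for any weight tuple $v$. Since the $V_j$ span $V$, we have
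$\|z\|\le C\max_j\|z_j\|$. By Hoeffding's inequality, there is a constant $K$
such that
\begin{equation}\label{eq:tail}
\Pr\big[\|z_j(W^{(j)})\|>K\sqrt L\big]\le\frac{\mu}{4\ell^2}.
\end{equation}

\begin{lemma}\label{lem:local}
There are $c_0,n_0>0$ such that the following hold.
\begin{enumerate}
\item If $v$ is a weight tuple and $z_j=z_j(v)$ has $\|z_j\|\le c_0\sqrt n$, then
\[
\Pr[W^{(j)}=v]=n^{-s/2}\exp\big(-\|z_j\|^2/2+O(1+\|z_j\|^3/\sqrt n)\big)\le Cn^{-s/2}.
\]
\item If $n\ge n_0$, $w$ is integral and $z=z(w)$ has $\|z\|\le c_0\sqrt n$, then
$w$ is feasible and
\[
\Pr[W=w]\ge n^{-r/2}\exp\big(-\|z\|^2/2-O(1+\|z\|^3/\sqrt n)\big).
\]
\item For every weight tuple $v$ and every feasible $w$,
\[
\Pr[W^{(j)}=v]=e^{-nD(v/n)+O(\log(n+1))},\qquad
\Pr[W=w]=e^{-nI(w/n)+O(\log(n+1))}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write a vector $m\in\R^\Sigma$ with sum $n$ as
$m_\sigma=\cP(\sigma)(n+\sqrt n\,y(\sigma))$, where $y$ has mean zero. Suppose
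that $m$ is an integer vector and $\|y\|\le2c_0\sqrt n$, with $c_0$ small.
Stirling's formula shows that $\Pr[M=m]$ is within a constant factor of
$n^{-(|\Sigma|-1)/2}e^{-nD(m/n\|\cP)}$. A Taylor expansion then gives
\begin{equation}\label{eq:stirling}
\Pr[M=m]=n^{-(|\Sigma|-1)/2}\exp\big(-\|y\|^2/2+O(1+\|y\|^3/\sqrt n)\big).
\end{equation}
The same calculation over $\Omega$ gives part 1.

For part 2, the real solutions of $Am=w$ correspond to $y=z+y'$, where $y'$ is
orthogonal to $V$ and to the constants. The integer solutions form a translate
of a fixed lattice of full rank in $\ker A$, which has dimension $|\Sigma|-1-r$.
So for $n\ge n_0$, at least $cn^{(|\Sigma|-1-r)/2}$ of them have $\|y'\|\le1$,
and thus $\|y\|^2\le\|z\|^2+1$. Sum \eqref{eq:stirling} over these solutions.

For part 3, Stirling's formula gives
$\Pr[M=m]=e^{-nD(m/n\|\cP)+O(\log(n+1))}$ for every possible value $m$, and
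similarly over $\Omega$. As $M$ takes at most $(n+1)^{|\Sigma|}$ values, only the
lower bound on $\Pr[W=w]$ remains. We use the rounding argument of \cite{CGST86}.
The intersection of $\ker A$ with each closed orthant is a cone generated by
finitely many integer vectors; fix such generators. Let $m$ be a non-negative
integer solution of $Am=w$, and let $m^*$ be a non-negative real solution with
$D(m^*/n\|\cP)=I(w/n)$. Write $m^*-m=\sum_i\lambda_ig_i$, with $\lambda_i\ge0$
and generators $g_i$ from one orthant. Then $m':=m+\sum_i\lfloor\lambda_i\rfloor g_i$
is an integer solution at distance $O(1)$ from $m^*$. It is non-negative, since
each of its entries lies between the corresponding entries of $m$ and $m^*$.
Hence $nD(m'/n\|\cP)=nI(w/n)+O(\log(n+1))$.
\end{proof}

Our examples use two more facts. Given a prime $N$ and $g\colon\Sigma\to\Z$, write
$g[x]:=\sum_{i=1}^ng(x_i)\bmod N$.

\begin{lemma}\label{lem:equi}
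Fix a prime $N$ and $g_1,\ldots,g_k\colon\Sigma\to\Z$. Suppose that no
non-trivial linear combination of the $g_a$ modulo $N$ is a function of
$\sigma_j$. Then, as $n\to\infty$, uniformly in $T\subseteq\Omega^n$ and
$b\in\Z_N^k$,
\[
\Pr\big[X^{(j)}\in T\land(g_1[X],\ldots,g_k[X])=b\big]=\mu(T)N^{-k}+o(1).
\]
For $T=\Omega^n$ it suffices that no non-trivial combination is constant.
\end{lemma}

\begin{proof}
Let $g$ be a non-trivial combination and let $\omega$ be a primitive $N$-th root
of unity. Conditioning on $X^{(j)}$ gives
\[
\big|\E\,1_T(X^{(j)})\,\omega^{g[X]}\big|
\le\Big(\E\big|\E[\omega^{g(\sigma)}\mid\sigma_j]\big|\Big)^n\longrightarrow0 .
\]
For $T=\Omega^n$ the left side equals $|\E\,\omega^{g(\sigma)}|^n$. Fourier
inversion on $\Z_N^k$ finishes the proof.
\end{proof}

\begin{lemma}[Behrend's construction \cite{Beh46}]\label{lem:behrend}
Fix positive integers $\alpha_1,\ldots,\alpha_{t-1}$ with sum $\alpha$. For every
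large $N$ there is $B\subseteq\Z_N$ with $|B|\ge Ne^{-O_\alpha(\sqrt{\log N})}$
in which the equation $\sum_{a<t}\alpha_ab_a=\alpha b_t$ has only the solutions
$b_1=\cdots=b_t$.
\end{lemma}

\begin{proof}
Let $k=\lfloor\sqrt{\log N}\rfloor$ and $d=\lfloor(N/\alpha)^{1/k}/\alpha\rfloor$.
Consider the integers with $k$ digits in base $\alpha d$, all smaller than $d$.
At least $d^k/(kd^2)$ of them have their digit vectors on a common sphere, and we
take these as $B$. Neither side of the equation produces a carry or reaches $N$.
The equation therefore holds for the digit vectors, and strict convexity forces
them to be equal.
\end{proof}

\section{Restricted Progressions of Length Three}\label{sec:three}

We first illustrate Theorem~\ref{thm:main}.3 for
$\Sigma=\{000,111,222,012,120,201\}$. Each of these triples satisfies exactly one
of the conditions $\sigma_1=2$, $\sigma_2=1$, $\sigma_3=0$. Therefore
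\[
W^{(1)}_2+W^{(2)}_1=n-W^{(3)}_0 .
\]
Take a large prime $N$ and the set $B$ from Lemma~\ref{lem:behrend} for
$b_1+b_2=2b_3$. Define $S^{(1)},S^{(2)},S^{(3)}$ by the conditions
$w^{(1)}_2\in B$, $w^{(2)}_1\in B$ and $n-w^{(3)}_0\in\{2b:b\in B\}$, all modulo
$N$. A configuration meets the three conditions exactly when
$w^{(1)}_2\equiv w^{(2)}_1\in B$. By Lemma~\ref{lem:equi},
$\tau(S)=|B|/N^2+o(1)$.

All these configurations satisfy $g[x]=0$, where
$g=1_{\sigma_1=2}-1_{\sigma_2=1}$. The pairs $\{000,012\}$, $\{000,201\}$ and
$\{222,012\}$ show that $g$ is not a function of any one step modulo $N$. By
Lemma~\ref{lem:equi} again, deleting a set $T$ from one step lowers $\tau$ by at
most $\mu(T)/N+o(1)$. So we must delete a total density of at least
$|B|/N-o(1)=e^{-O(\sqrt{\log N})}$, although $\tau(S)\le1/N+o(1)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Removal in every space}

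We use the hypergraph removal lemma in its partite form.

\begin{theorem}[\cite{Gow07,NRS06,RS04,Tao06}]\label{thm:hyper}
For $\ell\ge2$ there is a non-decreasing function $h_\ell\colon(0,1)\to(0,1)$
with the following property. Let $Z_1,\ldots,Z_\ell$ be finite non-empty sets and
let $E_j\subseteq\prod_{i\ne j}Z_i$. Call $t\in\prod_iZ_i$ a simplex if
$(t_i)_{i\ne j}\in E_j$ for all $j$. If the simplices have density at most
$h_\ell(\eps)$, then all of them can be destroyed by deleting from each $E_j$ a
set of density at most $\eps$ in $\prod_{i\ne j}Z_i$.
\end{theorem}

\begin{lemma}\label{lem:group}
Let $H_1,\ldots,H_\ell$ be subgroups of a finite abelian group $G$, and let $B_j$
be a union of cosets of $H_j$. Suppose that $\bigcap_jB_j$ has density at most
$\frac\eps2h_\ell(\frac{\eps}{2\ell})$. Then the intersection can be made empty
by deleting from each $B_j$ a union of $H_j$-cosets of density at most $\eps$.
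\end{lemma}

\begin{proof}
Let $H=\sum_jH_j$. First delete the $H$-cosets in which $\bigcap_jB_j$ has
relative density above $h_\ell(\eps/2\ell)$. Their total density is at most
$\eps/2$.

For each remaining coset $u_0+H$, apply Theorem~\ref{thm:hyper} with $Z_i=H_i$ and
\[
E_j=\Big\{(t_i)_{i\ne j}: u_0+\sum_{i\ne j}t_i\in B_j\Big\}.
\]
The simplices are the tuples with $u_0+\sum_it_i\in\bigcap_jB_j$, so we can
destroy them by deleting sets $F_j$ of density at most $\eps/2\ell$. Delete an
$H_j$-coset in $u_0+H$ from $B_j$ if $F_j$ contains at least a $1/\ell$ fraction
of the tuples $(t_i)_{i\ne j}$ for which $u_0+\sum_{i\ne j}t_i$ lies in that
coset. This deletes at most an $\eps/2$ fraction of $u_0+H$.

Suppose that some $u\in u_0+H$ survives in all the $B_j$. Choose $t$ uniformly
subject to $u_0+\sum_it_i=u$. Then $(t_i)_{i\ne j}$ is uniform among the tuples
belonging to the coset $u+H_j$, so it lies in $F_j$ with probability less than
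$1/\ell$. Hence some simplex avoids all the $F_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.1]
We show that
\begin{equation}\label{eq:general}
\delta(\mu)\ge(\mu/2)^C\,h_\ell\big((\mu/2)^C\big).
\end{equation}
Let $S$ be $\mu$-far. If $n=O(L)$, a single configuration already has probability
$e^{-O(L)}$. So assume that $n/L$ exceeds a large constant. By \eqref{eq:tail},
we may discard all weight tuples with $\|z_j\|>K\sqrt L$ and be left with a tuple
that is $\mu/2$-far.

Choose a multiple $N$ of $N_0$ between $C_1\sqrt{nL}$ and $2C_1\sqrt{nL}$, where
$C_1$ is a large constant. Reduction modulo $N$ is then injective on each
$R^{(j)}$. Fix $m_0\in\Z^\Sigma$ with sum $n$, and put
\begin{gather*}
G=\Big\{u\in\Z_N^\Sigma:\sum_\sigma u_\sigma=0\Big\},\qquad
H_j=\{u\in G:(Au)^{(j)}=0\},\\
B_j=\{u\in G:(A(m_0+u))^{(j)}\in R^{(j)}\bmod N\}.
\end{gather*}
The subgroup $H_j$ has index $N^s$, and its cosets in $B_j$ correspond to the
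elements of $R^{(j)}$. By Lemma~\ref{lem:local}.1, a union of such cosets of
density $\eps$ corresponds to a symmetric set of density $O(\eps L^{s/2})$.
Every feasible arrangement in $\prod_jR^{(j)}$ comes from a point of
$\bigcap_jB_j$. So Lemma~\ref{lem:group}, with $\eps=(\mu/2)^{C}$ and $C$ large,
shows that $\bigcap_jB_j$ has density greater than
$\beta:=\frac\eps2h_\ell(\frac\eps{2\ell})$.

On integer vectors with sum zero the map $A$ has rank $r$, so the Smith normal
form gives $|AG|\ge cN^r$. We obtain at least $c\beta N^r$ arrangements
$w\in\prod_jR^{(j)}$ of the form $w=Am+Nu'$, with $m$ and $u'$ integer vectors.

Each such $w$ is integral. To see this, fix an integer basis for the linear forms
vanishing on $\im A$. For a form $f$ in this basis,
\[
N|f(u')|=|f(w)|=|f(w-nA\cP)|=O(\sqrt{nL})<N .
\]
Thus $u'\in\im A$, and \eqref{eq:index} applies. By Lemma~\ref{lem:local}.2, each
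of these arrangements has probability at least $n^{-r/2}e^{-O(L)}$. Summing over
them proves \eqref{eq:general}.
\end{proof}

\subsection{Families that are not acyclic}

We begin with three observations on a family $U_1,\ldots,U_\ell$ of
finite-dimensional subspaces. First, if it is acyclic, then so is every
\emph{section} $(U_j\cap H)_j$ by a subspace $H$, with the same ordering. Adding
or discarding zero spaces does not affect acyclicity.

Second, for a tree $\mathcal T$ on $[\ell]$, put
\[
b(\mathcal T):=\sum_j\dim U_j-\sum_{ij\in\mathcal T}\dim(U_i\cap U_j).
\]
Order the vertices so that each one after the first has a unique earlier
neighbour $i(j)$, and add the spaces one at a time. This shows that
$\dim\sum_jU_j\le b(\mathcal T)$, and that the family is acyclic if and only if
equality holds for some tree. In particular, acyclicity is unchanged by extending
the field.

Third, join $i$ and $j$ if $U_i\cap U_j\ne0$, and consider the connected
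components of this graph. A \emph{relation} is a tuple of vectors $v_j\in U_j$
with sum zero. Call it \emph{essential} if its sum over some component is
non-zero. The relations that are not essential form a linear space. An acyclic
family has no essential relation. Indeed, the last non-zero term $v_j$ of a
relation lies in $U_{i(j)}$, so it can be moved to position $i(j)$ without
changing the component sums. Repeating this leads to the zero relation.

\begin{lemma}\label{lem:circuit}
Let $U_1,\ldots,U_\ell$ be a family of finite-dimensional subspaces over $\Q$
that is not acyclic. Then there are $t\ge3$, distinct indices $j_1,\ldots,j_t$
and vectors $v_a\in U_{j_a}$ such that:
\begin{enumerate}
\item $v_1+\cdots+v_t=0$, and up to scaling this is the only linear dependence
among them;
\item their span $\Lambda$ satisfies $\dim(\Lambda\cap U_j)\le1$ for every
$j\in[\ell]$.
\end{enumerate}
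\end{lemma}

\begin{proof}
Pass to a non-acyclic section by a subspace $H$ of the least possible dimension,
and discard zero spaces. It suffices to prove the lemma for this family. Now
$H=\sum_jU_j$, and all sections by proper subspaces of $H$ are acyclic.

We claim that there are at least two components. Suppose there is only one.
Choose a hyperplane $H'\subset H$ that contains none of the $U_j$ and none of the
non-zero spaces $U_i\cap U_j$. Let $b'$ be the function $b$ for the section by
$H'$. That section is acyclic, so some tree has $b'(\mathcal T)\le\dim H-1$.
Remove from $\mathcal T$ the edges with $U_i\cap U_j=0$, and reconnect it using
edges with $U_i\cap U_j\ne0$. This does not increase $b'$. Intersecting with $H'$
now lowers the dimension at every vertex and every edge by exactly one. Hence
$b(\mathcal T)=b'(\mathcal T)+1\le\dim H$, and the family is acyclic, a
contradiction.

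Next, there is an essential relation. Otherwise $H$ is the direct sum of the
spans of the components. Each component is then a proper section, up to zero
spaces, and so it is acyclic. Concatenating the orderings of the components
would show that the whole family is acyclic.

Take an essential relation with the fewest non-zero terms, say
$v_a\in U_{j_a}$ for $a\in[t]$. A relation with two terms lies within one
component, so $t\ge3$.

Suppose that $\sum_ac_av_a=0$ with, say, $c_1\ne c_2$. The relations with
coefficients $(c_a-c_1)_a$ and $(c_a-c_2)_a$ have fewer than $t$ terms, so they
are not essential. Their difference is a non-zero multiple of our relation. This
contradiction proves the first property.

Finally, suppose that $\dim(\Lambda\cap U_j)\ge2$. Then
$\mathcal C=\{c\in\Q^t:\sum_ac_av_a\in U_j\}$ has dimension at least three. Each
$c\in\mathcal C$ gives a relation, depending linearly on $c$: put $c_av_a$ at
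position $j_a$, and add $-\sum_ac_av_a$ at position $j$. Every vector in a
reduced echelon basis of $\mathcal C$ has at least two zero entries, so its
relation has at most $t-1$ terms. Hence no $c\in\mathcal C$ gives an essential
relation. But $(1,\ldots,1)\in\mathcal C$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.3]
The spaces $V_j$ have rational bases, so Lemma~\ref{lem:circuit} applies to
$U_j=V_j\cap\Q^\Sigma$. Scale $v_1,\ldots,v_t$ by a common factor to make them
integer-valued.

Given positive integers $\alpha_1,\ldots,\alpha_{t-1}$, put
$\alpha_t=-\sum_{a<t}\alpha_a$. There is a linear form $\phi$ on $\Lambda$ with
$\phi(v_a)=\alpha_a$ for all $a$. Choose the $\alpha_a$ so that $\phi$ does not
vanish on any of the lines among the spaces $\Lambda\cap U_j$. This only requires
avoiding finitely many hyperplanes. The kernel of $\phi$ has the basis
\[
g_a:=\alpha_1v_a-\alpha_av_1\qquad(2\le a\le t-1).
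\]
It consists of functions of mean zero and meets each $U_j$ trivially. Hence for
every $j$, the $g_a$ together with the indicators $1_{\sigma_j=b}$, $b\in\Omega$,
are linearly independent. So are $1,v_1,\ldots,v_{t-1}$. Both statements remain
true modulo every large prime $N$.

Take $B\subseteq\Z_N$ from Lemma~\ref{lem:behrend}. The value $v_a[x]$ depends
only on the letter counts of $x^{(j_a)}$, so the condition
$v_a[x]\in\{\alpha_ab:b\in B\}$ defines a symmetric set $S^{(j_a)}$. At all other
steps, let $S^{(j)}=\Omega^n$. Since $\sum_av_a=0$, a configuration lies in
$\prod_jS^{(j)}$ if and only if there is one $b\in B$ with $v_a[x]=\alpha_ab$ for
all $a<t$. By Lemma~\ref{lem:equi},
\[
\tau(S)=|B|N^{-(t-1)}+o(1)\le2/N
\]
for large $n$. All these configurations have $g_2[x]=\cdots=g_{t-1}[x]=0$. If
deleting sets $T^{(j)}$ destroys them, then Lemma~\ref{lem:equi} and a union bound
give
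\[
|B|N^{-(t-1)}\le N^{-(t-2)}\sum_j\mu(T^{(j)})+o(1).
\]
Thus $S$ is $(|B|/2N)$-far for large $n$. For small $\mu$, choose a prime $N$
between $e^{c\log^2(1/\mu)}$ and twice that number, with $c$ small enough that
$|B|/2N\ge\mu$. The claimed bound follows after decreasing $c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exp}}\label{sec:exp}

In this section $\cP$ is acyclic and its steps are ordered as in
Definition~\ref{def:acyclic}. We let $J$ consist of the first occurrences of the
distinct spaces $V_j$. Put $K_j:=V_j\cap\sum_{i<j}V_i$ and $s_j:=\dim K_j$. For
$j\notin J$ we have $K_j=V_j$, and therefore
\begin{equation}\label{eq:rank}
r=\sum_{j\in J}(s-s_j).
\end{equation}

\subsection{Lower bounds}

\begin{lemma}\label{lem:packing}
If $S$ is $\mu$-far, then there is a probability distribution $\nu$ on the
feasible arrangements in $\prod_jR^{(j)}$ whose marginals satisfy
$\nu_j(v)\le(\ell/\mu)\Pr[W^{(j)}=v]$ for all $j$ and $v$.
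\end{lemma}

\begin{proof}
Among non-negative measures on these arrangements with
$\nu_j(v)\le\Pr[W^{(j)}=v]$ for all $j,v$, take one of largest total mass. By
maximality, every such arrangement has a coordinate at which the constraint is
tight. Deleting the tight weight tuples makes $\tau$ zero, at a cost of at most
$\ell$ times the total mass. So the mass exceeds $\mu/\ell$, and we normalize.
\end{proof}

\begin{lemma}\label{lem:large}
Let $S$ be $\mu$-far and $n\ge CL^3$, with $C$ large. Then
$\log(1/\tau(S))\le\gamma L+O(\log(2+L))$. If the steps are pairwise independent,
then $\log(1/\tau(S))\le\ell L+O(1)$.
\end{lemma}

\begin{proof}
All vectors $z$ and $z_j$ below have norm $O(\sqrt L)$. So the first two parts of
Lemma~\ref{lem:local} apply to them, with error terms $O(1)$.

There are $O((nL)^{s/2})$ weight tuples with $\|z_j\|\le K\sqrt L$. By
\eqref{eq:tail} and Lemma~\ref{lem:local}.1, we can therefore choose
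$L\le L'\le L+O(\log(2+L))$ such that
\[
\Pr\big[\|z_j(W^{(j)})\|^2>2L'\big]\le\frac{\mu}{2\ell^2}\qquad\text{for all }j.
\]
Take $\nu$ from Lemma~\ref{lem:packing}. With $\nu$-probability at least $1/2$ we
have $\|z_j\|^2\le2L'$ for all $j$. Condition on this event, and then on the most
likely residue class of $w$ modulo $N_0$. The resulting distribution, still
called $\nu$, satisfies
\begin{equation}\label{eq:spread}
\nu_j(v)\le e^{L+O(1)}\Pr[W^{(j)}=v].
\end{equation}

We now sample a new arrangement $\tilde w$. For a weight tuple $v$, let $k_j(v)$
be the projection of $z_j(v)$ to $K_j$. Draw $\tilde w^{(1)}$ from $\nu_1$. For
$j\ge2$, draw $\tilde w^{(j)}$ from $\nu_j$, conditioned on $k_j(\tilde w^{(j)})$
being equal to the projection of $z_{i(j)}(\tilde w^{(i(j))})$ to $K_j$. Since
$K_j\subseteq V_j\cap V_{i(j)}$, these two projections agree on every feasible
arrangement, and so they have the same law under $\nu$. By induction, the
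sampling is well defined and $\tilde w^{(j)}$ has law $\nu_j$. In particular,
$\tilde w\in\prod_jR^{(j)}$.

The linear forms $\langle z_j(\tilde w^{(j)}),\cdot\rangle$ on the spaces $V_j$
extend, one at a time, to a common linear form on $V$. This is because each
agrees on $K_j$ with the form already constructed. By \eqref{eq:z}, it follows
that $\tilde w\in\im A$. Also, $\tilde w$ is congruent modulo $N_0$ to a feasible
arrangement. By \eqref{eq:index}, $\tilde w$ is integral.

Write $z=z(\tilde w)$, and let $\mathbf H$ denote entropy. The chain rule gives
\[
\mathbf H(\tilde w)=\sum_{j\in J}\Big(\mathbf H(\tilde w^{(j)})-\mathbf H\big(k_j(\tilde w^{(j)})\big)\Big),
\]
since $k_j$ is injective for $j\notin J$. By \eqref{eq:spread} and
Lemma~\ref{lem:local}.1,
\[
\mathbf H(\tilde w^{(j)})\ge\tfrac s2\log n+\tfrac12\E\|z_j\|^2-L-O(1).
\]
Fix a basis of $K_j$ consisting of integer-valued functions. The value of $k_j$
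is determined by the $s_j$ integers $\sqrt n\langle z_j,f\rangle$, with $f$ in this
basis. Each of them is $O(\sqrt{nL})$, so
$\mathbf H(k_j(\tilde w^{(j)}))\le\frac{s_j}2\log(nL)+O(1)$.

Let $P(w):=\Pr[W=w]$. Jensen's inequality gives
$\log\tau(S)\ge\mathbf H(\tilde w)+\E\log P(\tilde w)$. We bound $P(\tilde w)$ by
Lemma~\ref{lem:local}.2. The terms in $\log n$ cancel by \eqref{eq:rank}, leaving
\[
\log\frac1{\tau(S)}\le
\E\Big[\frac{\|z\|^2}2+\sum_{j\in J}\Big(L-\frac{\|z_j\|^2}2\Big)\Big]
+\sum_{j\in J}\frac{s_j}2\log L+O(1).
\]
The expression in square brackets is at most $L'\,\Gamma(z/\sqrt{2L'})\le\gamma L'$,
which proves the first claim. If the steps are pairwise independent, the spaces
$V_j$ are orthogonal. Then the expression equals $\ell L$ and all the $s_j$ are
zero.
\end{proof}

\begin{lemma}\label{lem:small}
The number $\kappa$ is finite. For every $n$, each $\mu$-far tuple satisfies
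$\log(1/\tau(S))\le\kappa L+O(\log(n+1))$.
\end{lemma}

\begin{proof}
Let $Q$ have marginals $\pi$, and let $y$ be the projection of $dQ/d\cP-1$ to $V$.
Then $y_j(\sigma)=|\Omega|\pi_j(\sigma_j)-1$, so Pinsker's inequality gives
$\|y\|^2\le C\max_jD(\pi_j)$. If this maximum is small, then $(1+y)\cP$ is a
distribution with marginals $\pi$, and $I(\pi)\le\|y\|^2$. Otherwise we use
$I(\pi)\le\max_{\sigma\in\Sigma}\log(1/\cP(\sigma))$. Thus $\kappa$ is finite.

The distribution in Lemma~\ref{lem:packing} has an atom $w$ of mass at least
$(n+1)^{-|\Sigma|}$. By Lemma~\ref{lem:local}.3, this forces
$nD(w^{(j)}/n)\le L+O(\log(n+1))$ for all $j$. Hence
$nI(w/n)\le\kappa L+O(\log(n+1))$. Now apply Lemma~\ref{lem:local}.3 to
$\tau(S)\ge\Pr[W=w]$.
\end{proof}

Using Lemma~\ref{lem:large} for $n\ge CL^3$ and Lemma~\ref{lem:small} otherwise,
we get
\[
\delta(\mu)\ge\mu^{\max(\gamma,\kappa)}(2+L)^{-C}.
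\]
This proves Theorem~\ref{thm:main}.2 and completes the lower bounds in
Theorem~\ref{thm:exp}.

\subsection{Matching examples}

\begin{lemma}\label{lem:example}
Fix $t\ge0$ and $y\in V$ with $\|y_j\|\le1$ for all $j$, and put
$\Delta:=1+\sqrt t\,\|y\|$. For all large $n$, there is a symmetric tuple $S$ that
is $e^{-t-O(\Delta)}$-far and has $\tau(S)\le e^{-t\Gamma(y)+O(\Delta)}$.
\end{lemma}

\begin{proof}
Let $z^*=\sqrt{2t}\,y$ and $\theta_j=\exp(-t(1-\|y_j\|^2))$. For $j\in J$, put each
weight tuple $v$ with $\|z_j(v)-z_j^*\|\le1$ into $R^{(j)}$ with probability
$\theta_j$, making all choices independently. For $j\notin J$, let
$S^{(j)}=\Omega^n$. A step outside $J$ is a copy of a step in $J$ with the letters
renamed, so it suffices to consider deletions at steps in $J$.

The conditions $\|z_j-z_j^*\|\le1$ for $j\in J$ imply $\|z-z^*\|\le C$. By the
central limit theorem, $z(W)$ converges in law to a standard Gaussian on $V$. So
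for large $n$,
\[
\E\,\tau(S)\le e^{-t\|y\|^2+O(\Delta)}\prod_{j\in J}\theta_j=e^{-t\Gamma(y)+O(\Delta)}.
\]
Hence the required bound on $\tau(S)$ holds with probability at least $1/2$.

Let $\cW$ be the set of integral arrangements with $\|z(w)-z^*\|\le1$. For large
$n$ they are all feasible. Their vectors $z(w)$ are the points, in a unit ball,
of a translate of a fixed full-rank lattice in $V$ scaled by $n^{-1/2}$. Thus
$|\cW|=\Theta(n^{r/2})$. Fixing $w^{(j)}$ leaves $O(n^{(r-s)/2})$ elements of
$\cW$. Fixing $w^{(i)}$ and $w^{(j)}$ for distinct $i,j\in J$ leaves
$O(n^{(r-s-1)/2})$ elements, because $\dim(V_i+V_j)\ge s+1$.

Let $\lambda$ be uniform on $\cW$, with marginals $\lambda_j$, and put
$\xi_j=1_{R^{(j)}}/\theta_j$. Define
\[
\nu(w)=\lambda(w)\prod_{i\in J}\xi_i(w^{(i)}),\qquad
g_j(v)=\sum_{w:\,w^{(j)}=v}\lambda(w)\prod_{i\in J\setminus\{j\}}\xi_i(w^{(i)}).
\]
Two of these products are independent unless they share a factor. By the counts
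above, the total mass of $\nu$ has mean $1$ and variance $O_t(n^{-s/2})$. Likewise,
$g_j(v)$ has mean $\lambda_j(v)$ and variance $O_t(n^{-s-1/2})$. Only $O(n^{s/2})$
tuples $v$ occur, so
\[
\E\sum_v|g_j(v)-\lambda_j(v)|=O_t(n^{-1/4}).
\]
For large $n$ we can therefore fix an outcome in which the bound on $\tau(S)$
holds, $\nu$ has mass at least $3/4$, and
$\sum_{j\in J}\theta_j^{-1}\sum_v|g_j(v)-\lambda_j(v)|\le1/4$.

Suppose that deleting sets $T_j$ of weight tuples, for $j\in J$, makes $\tau$ zero.
Then every arrangement in the support of $\nu$ has a coordinate in some $T_j$, and
\[
\frac34\le\sum_{j\in J}\sum_{v\in T_j}\frac{g_j(v)}{\theta_j}
\le\frac14+\sum_{j\in J}\frac{\lambda_j(T_j)}{\theta_j}.
\]
On the support of $\lambda_j$, Lemma~\ref{lem:local}.1 gives
$\lambda_j(v)\le Cn^{-s/2}\le e^{t\|y_j\|^2+O(\Delta)}\Pr[W^{(j)}=v]$. Therefore
$\sum_j\Pr[W^{(j)}\in T_j]\ge e^{-t-O(\Delta)}$.
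\end{proof}

The upper bounds in Theorem~\ref{thm:exp} need to be proved only for small $\mu$.
For part 1, apply Lemma~\ref{lem:example} with $\Gamma(y)=\gamma$ and
$t=L-C\sqrt L$. For part 2, take $y=0$ and $t=L-C$.

For part 3, it remains to show that $\delta(\mu)\le\mu^{\kappa-o(1)}$. Fix a small
$\eps>0$. The function $I$ is lower semicontinuous by compactness, and $D$ is
continuous. So there is a rational distribution $Q$ on $\Sigma$ whose marginals
satisfy $I(\pi)\ge(\kappa-\eps)D_0$, where $D_0:=\max_jD(\pi_j)>0$. When $nQ$ is an
integer vector, let $R^{(j)}=\{n\pi_j\}$. To make $\tau$ zero we must delete one of
the sets $S^{(j)}$ entirely. By Lemma~\ref{lem:local}.3, $S$ is
$e^{-nD_0-O(\log n)}$-far, and $\tau(S)\le e^{-(\kappa-\eps)nD_0+O(\log n)}$.
A suitable $n=(1-o(1))L/D_0$ gives $\delta(\mu)\le\mu^{\kappa-\eps-o(1)}$.
\qed

\section{Proof of Theorem~\ref{thm:ap}}\label{sec:ap}

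\subsection{The exponents}

Any two terms of a random progression over $\F_p$ are independent. The spaces
$V_j$ are therefore orthogonal, and in particular acyclic.
Theorem~\ref{thm:exp} gives the claims about $\delta_n$ and $\delta$, with
$\kappa_p:=\kappa$. For a single set, define
\[
\kappa'_p:=\sup_{\rho}\frac{I(\rho,\ldots,\rho)}{D(\rho)}\le\kappa_p ,
\]
where $\rho$ ranges over the non-uniform distributions on $\F_p$. We check below
that $\kappa'_p>p$.

Let $S$ be a symmetric set of density at least $\mu$. The constant progressions
show that $(S,\ldots,S)$ is $\mu/2$-far, so $\delta'_n(\mu)\ge\delta_n(\mu/2)$.
For the opposite direction, assume that $\mu<1/2$, and keep each weight tuple
independently with probability $2\mu$. As $n\to\infty$, the largest probability of
a weight tuple tends to zero. Hence the density of the resulting set tends to
$2\mu$ in probability, and the $p$ terms of a random progression have distinct
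weight tuples with probability $1-o(1)$. The expected proportion of progressions
in the set thus tends to $(2\mu)^p$. Markov's inequality completes the proof of
part~1.

For $n\ge CL^3$, part 1 gives $\delta'_n(\mu)\ge\mu^{\kappa'_p}/C$. For smaller
$n$, note that $S$ contains the orbit of a weight tuple $v$ of probability at
least $\mu(n+1)^{-p}$. The arrangement $(v,\ldots,v)$ is feasible, and by
Lemma~\ref{lem:local}.3 its probability is at least
$e^{-\kappa'_pL-O(\log(2+L))}$. Conversely, take a rational $\rho$ that nearly
attains $\kappa'_p$, and let $S$ be the single orbit with weight tuple $n\rho$.
The last paragraph of Section~\ref{sec:exp} then gives
$\delta'(\mu)\le\mu^{\kappa'_p-o(1)}$. This proves part 2, apart from the
inequality $\kappa'_p>p$.

\subsection{Their size}

From now on implicit constants are absolute, and $o(1)$ refers to $p\to\infty$.
Identify $\Sigma$ with the pairs $(x,d)\in\F_p^2$. Expectations and norms are taken
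with respect to uniform measures.

A character of $\F_p^2$ either depends only on $d$ or belongs to the
complexification of exactly one $V_j$. So if $Q$ has marginals $\pi$ and
$u_j:=p\pi_j-1$, then the density $F=dQ/d\cP$ has the form
\[
F(x,d)=k(d)+h(x,d),\qquad h(x,d):=\sum_{j\in\F_p}u_j(x+jd),\qquad k(d)=\E_xF(x,d).
\]
Put $a(d):=\max_x(-h(x,d))\ge0$. The distributions with marginals $\pi$ correspond
exactly to the functions $k$ with
\begin{equation}\label{eq:rows}
k\ge a\qquad\text{and}\qquad\E_dk(d)=1 .
\end{equation}
If all the $u_j$ equal one function $u$, then $h(x,d)=p\,u(x)1_{d=0}$.

For example, let every marginal be uniform on $\F_p\setminus\{0\}$. Then $a(0)=p$,
so $Q$ must be uniform on $p-1$ constant progressions. This gives, for every
$p\ge3$,
\[
\kappa'_p\ge\frac{\log(p^2/(p-1))}{\log(p/(p-1))}>1+(p-1)\log p>p .
\]

\paragraph{Upper bounds.}
Write $\psi(t)=t\log t-t+1$, $D_0=\max_jD(\pi_j)$ and $\chi=\max_j\|u_j\|^2$. We
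always have $I(\pi)\le2\log p$. So if $D_0\ge10p^{-2}\log p$, then
$I(\pi)/D_0\le p^2/5$, which is below both claimed bounds. Otherwise, the identity
$D(\pi_j)=\E_x\psi(1+u_j(x))$ shows that $\psi(1+u_j(x))\le pD_0=o(1)$ for all $x$.
Hence $\|u_j\|_\infty=o(1)$, and
\begin{equation}\label{eq:chi}
\chi=(2+o(1))D_0 .
\end{equation}
By orthogonality, $\|h\|^2\le p\chi$. Since $a(d)^2\le p\,\E_xh(x,d)^2$, we get
$\E_da(d)^2\le p^2\chi$.

As $\E_da(d)\le1$, we can satisfy \eqref{eq:rows} with $k=\max(a,b)$ for some
constant $b\in[0,1]$. Fix $d$. If $k(d)\le1$, then
\[
\E_xF\log F\le\E_x(F^2-F)=k^2-k+\E_xh^2\le\E_xh^2 .
\]
If $k(d)>1$, then $k(d)=a(d)$, and $\log(F/k)\le h/k$ gives
\begin{equation}\label{eq:heavy}
\E_xF\log F\le a\log a+\E_xh^2\le a^2/e+\E_xh^2 .
\end{equation}
Averaging over $d$ yields $I(\pi)\le(p^2/e+p)\chi$. By \eqref{eq:chi},
$\kappa_p\le(2/e+o(1))p^2$.

If the marginals are equal, then $a(d)=0$ for $d\ne0$, and $a_0:=a(0)$ satisfies
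$a_0^2\le p^3\chi$. If $a_0\le1$, the calculation above gives $I(\pi)\le p\chi$.
Otherwise $F=b=1-\frac{a_0-1}{p-1}$ whenever $d\ne0$. Using $b\log b\le b^2-b$ and
the first inequality in \eqref{eq:heavy}, we obtain
\[
I(\pi)\le\frac{\psi(a_0)}p+\frac{(a_0-1)^2}{p(p-1)}+p\chi
\le\Big(\frac{c_*}2p^2+O(p)\Big)\chi .
\]
Thus $\kappa'_p\le(c_*+o(1))p^2$.

\paragraph{Lower bounds.}
Choose $Y\subseteq\F_p$ of size $m=(1/e+o(1))p$ such that each element of $\F_p$ is
the sum of at most $(e^{-2}+o(1))p$ ordered pairs of distinct elements of $Y$. A
random set works, by Hoeffding's inequality and a union bound. Let $Q$ be uniform
on
\[
\{(x,d): d\in Y,\ x\ne d^2\}.
\]
For every $d$ the function $F(\cdot,d)$ has a zero, so $k=a$. By \eqref{eq:rows},
$Q$ is the only distribution with its marginals. Hence
$I(\pi)=\log\frac{p^2}{m(p-1)}=1+o(1)$.

Let $N_j(b)\le2$ count the $d\in Y$ with $d^2+jd=b$. Then
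$u_j=(m-pN_j)/(m(p-1))$, which is $O(1/p)$ pointwise. Distinct $d,d'$ give the same
value $b$ exactly when $d+d'=-j$. Therefore
\[
\Var N_j\le\frac mp+e^{-2}+o(1)-\frac{m^2}{p^2}=\frac1e+o(1).
\]
It follows that $\|u_j\|^2\le(e+o(1))p^{-2}$, and so
$D(\pi_j)\le(e/2+o(1))p^{-2}$ for every $j$. This proves
$\kappa_p\ge(2/e-o(1))p^2$.

Finally, let $a_*>1$ attain the maximum defining $c_*$. Take $\rho=(1+u)/p$, where
$u(0)=-a_*/p$ and $u(x)=a_*/(p(p-1))$ for $x\ne0$. Then
$D(\rho)=(1+o(1))a_*^2/(2p^3)$. Every distribution with all marginals equal to
$\rho$ has $k(0)\ge a_*$. By convexity, its divergence is
$\E\psi(F)\ge\E_d\psi(k(d))\ge\psi(a_*)/p$. Hence $\kappa'_p\ge(c_*-o(1))p^2$.
\qed

\subsection{Proof of Corollary~\ref{cor:zq}}

By Theorem~\ref{thm:main} it suffices to test acyclicity, and we may do so over
$\mathbb C$. Index the steps by $0,\ldots,q-1$, and let $\omega$ be a primitive
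$q$-th root of unity. The space $V_j$ is spanned by the functions
$\omega^{a(x+jd)}$ with $a\in\Z_q\setminus\{0\}$.

For unrestricted progressions these functions are characters of $\Z_q^2$. The
character $\omega^{a(x+jd)}$ lies in $V_i$ exactly when the additive order of $a$
divides $j-i$. Suppose that $q$ is a power of $p$. For $j\ge1$, let $p^t$ be the
largest power of $p$ not exceeding $j$. Every character that $V_j$ shares with an
earlier space has order at most $j$, so it lies in $V_{j-p^t}$. These characters
span $V_j\cap\sum_{i<j}V_i$. Thus the family is acyclic.

Suppose instead that $q$ has distinct prime factors $p_1,p_2$. Take the section by
the span of the characters of order $p_1$ or $p_2$. Its $j$-th space has the form
$Y_{j\bmod p_1}\oplus Z_{j\bmod p_2}$, where the $p_1+p_2$ spaces $Y_a,Z_b$ are
non-zero and linearly independent. All pairs of residues occur. In any ordering,
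consider the position at which the last new pair appears. The space at that
position lies in the sum of the earlier spaces, but in none of them alone. So the
family is not acyclic.

For restricted progressions, take the section by the plane of functions
$\omega^xf(d)$ with $f\colon\{0,1\}\to\mathbb C$. It consists of the $q\ge3$ distinct
lines spanned by the functions $\omega^{x+jd}$. In any ordering, the third line
lies in the sum of the first two and in neither of them. Again the family is not
acyclic.
\qed

\end{document}
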